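# The generalized rank invariant is undecidable in three parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one parameter, the persistence diagram is a computable finite normal form for the rank invariant. We prove that, from three parameters on, the generalized rank invariant has no such normal form: over $\mathbb Q$ it is undecidable whether two finitely presented $\mathbb R^3$-modules have the same invariant. In contrast, equality is decidable over finite fields in four or more parameters. Over every field, Möbius invertibility is detected by a finite set of intervals depending only on the grid. In two parameters, we show that a single multiplicity of the generalized persistence diagram is #P-hard to compute, and we prove the exponential-size conjecture of Bauer, Brüstle and Scoccola.

## 1. Introduction

An *interval* of a poset is a nonempty order-convex subset that is connected under comparability. Let $M$ be a persistence module with coefficients in a field $k$. Its *generalized rank invariant* (GRI) [KM] assigns to each interval $I$ the rank $\mathrm{rk}_M(I)$ of the map $\varprojlim M|_I\to\varinjlim M|_I$. The GRI is *Möbius invertible* if there is an integer-valued function $\mathrm{dgm}_M$ with
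$$\mathrm{rk}_M(I)=\sum_{J\supseteq I}\mathrm{dgm}_M(J),$$
where each sum has finitely many nonzero terms. This function is then unique, and is called the *generalized persistence diagram* (GPD).

### Previous results

Clause, Kim and Mémoli [CKM] proved the following for finitely presented $\mathbb R^d$-modules.

- The GPD always exists if $d\le2$.
- It can fail to exist if $d\ge3$.
- When it exists, it is supported on unions of blocks of the grid of a minimal presentation [CKM, Theorem 5].

Their motivating question is when the GRI can be compressed, either by Möbius inversion or by restriction to a finite set of intervals. Their counterexample rules out Möbius inversion in general. It leaves open whether a finer grid, or some other kind of diagram, would work.

A single value of the GRI can be computed efficiently [DKM, DL], but the GPD can have super-polynomial size already for $d=2$ [KKL]. The survey [BBS] records as unknown whether one multiplicity of the GPD, or of the spread-Euler characteristic, can be computed in polynomial time. It conjectures that both invariants have exponential size.

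### New results

**Theorem A.** *Let $d\ge3$, and let $k$ be a field that is not algebraic over a finite field, for example $\mathbb Q$ or $\mathbb R$. There are a finitely presented $\mathbb R^d$-module $M_\infty$ and a computable family of finitely presented modules $M_h$ with the following properties. They all have the same grid and the same Hilbert function, bounded by $10$, and:*

1. *No algorithm decides, given $M_h$, whether $\mathrm{rk}_{M_h}=\mathrm{rk}_{M_\infty}$.*
2. *For every finite set of intervals, there is an $h$ such that $\mathrm{rk}_{M_h}$ and $\mathrm{rk}_{M_\infty}$ agree on that set but are not equal.*

By (1), there is no computable assignment of finite data $D(M)$ such that $D(M)=D(N)$ exactly when $\mathrm{rk}_M=\mathrm{rk}_N$. So no redefinition of the GPD can make it a computable normal form for the GRI. By (2), no finite restriction of the domain is lossless, even one chosen for the particular module $M_\infty$.

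For the next two theorems we normalize the grid. Put $Q=\{0,\dots,m-1\}^d$, and let $\pi:\mathbb R^d\to\mathbb Z^d$ be the floor map. Its fibres are the *blocks* $B_q=q+[0,1)^d$. An *$m$-grid module* is a finite-dimensional $\mathbb Z^d$-module $V$ supported in $Q$. We write $\mathrm{rk}_V$ for the GRI of $\pi^*V$.

Any two finitely presented modules vanish outside a common orthant and are constant on the blocks of a common grid. A coordinatewise order isomorphism of that orthant with $[0,m)^d$ turns them into grid modules. This affects neither equality of GRIs nor Möbius invertibility.

**Theorem B.** *Let $k$ be finite and $d\ge4$. Then equality of GRIs of finitely presented $\mathbb R^d$-modules is decidable. Moreover, for all $m,n$ there are a finite set $\mathcal F$ of intervals and subsets $\mathcal F_I\subseteq\mathcal F$ such that*
$$\mathrm{rk}_V(I)=\max_{J\in\mathcal F_I}\mathrm{rk}_V(J)$$
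*for all intervals $I\subseteq[0,m)^d$ and all $m$-grid modules $V$ of pointwise dimension at most $n$.*

Let $\hat I$ denote the smallest interval that contains $I$ and is a union of blocks.

**Theorem C.** *For all $d\ge3$ and $m$ there is a finite set $\mathcal T$ of intervals, each a finite union of half-open rational cubes, such that the following are equivalent for every $m$-grid module $V$ over every field:*

1. *$\mathrm{rk}_V$ is Möbius invertible;*
2. *$\mathrm{rk}_V(I)=\mathrm{rk}_V(\hat I)$ for all intervals $I$;*
3. *$\mathrm{rk}_V(I)=\mathrm{rk}_V(\hat I)$ for all $I\in\mathcal T$.*

Thus, on a fixed grid, a fixed list of matrix rank computations decides whether the GPD exists, although equality of GRIs on that grid may be undecidable.

**Theorem D.** *Let $d=2$, and let $k$ be any field.*

1. *Computing one multiplicity of the GPD is #P-hard, even for $H_0$ of a bifiltered graph. Computing one multiplicity of the spread-Euler characteristic from a presentation is also #P-hard.*
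2. *For $n\ge3$ there is a bifiltered graph with $2n$ simplices whose GPD is supported on $2^n-n$ intervals. There is also a module with $2n$ generators and $n$ relations, each with at most three terms, for which both invariants are supported on $2^n-n$ intervals.*
3. *Equality of GRIs is coNP-hard, even for $H_0$ of bifiltered graphs. It is coNP-complete if $k$ is finite or $k=\mathbb Q$.*

Parts (1) and (2) address the question and prove the conjecture of [BBS].

I do not settle decidability of equality for $d=3$ over a finite field. I also do not claim that $\mathcal T$ is computable uniformly in $d$ and $m$.

## 2. Shapes and thickening

Write $\mathbf 1=(1,\dots,1)$, and write $|x|$ for the sum of the coordinates of $x$. Two lattice points, or their blocks, are *adjacent* if they differ by a standard basis vector $e_i$. A *box* is a product of real intervals.

A *shape* is a connected directed graph $\mathcal G$, possibly infinite, together with a map $p$ from its vertices to $\mathbb Z^d$ such that $p(c)\le p(c')$ for each arrow $c\to c'$. We say that $c$ lies *over* $p(c)$.

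An *$r$-frame* of $V$ on $\mathcal G$ consists of linear maps
$$k^r\xrightarrow{s_c}V_{p(c)}\xrightarrow{t_c}k^r,\qquad t_cs_c=\mathrm{id},$$
such that $s_{c'}=\varphi s_c$ and $t_c=t_{c'}\varphi$ for each arrow $c\to c'$, where $\varphi$ is the structure map of $V$. Compatible families of vectors are called *sections*, and compatible families of functionals are called *cosections*. Let $\mathrm{rk}_V(\mathcal G)$ be the largest $r$ for which an $r$-frame exists. This is the rank of the pairing between sections and cosections.

An interval of $\mathbb R^d$ or $\mathbb Z^d$ is a shape, with $p=\pi$ and an arrow for each relation. Sections form the limit, and cosections form the dual of the colimit, so this definition agrees with the usual rank (compare [Ki]). An $r$-frame on an interval splits off a constant summand $k^r$.

Two vertices are *tied* if they are joined by a chain of arrows, in either direction, all lying over one point. A frame takes equal values at tied vertices. In particular, a frame on an interval $I$ is constant on any box contained in $I\cap B_q$.

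Let $T\subset\mathbb R^d$ be nonempty, compact, semialgebraic, topologically connected and order-convex. Define a finite shape $\mathcal G(T)$ as follows. It has a vertex $(q,C)$ over $q$ for each topological component $C$ of $T\cap\overline{B_q}$. It has an arrow $(q,C)\to(q',C')$ whenever $q\le q'$ and $C\cap C'\neq\emptyset$.

**Lemma 2.1.** *There is an interval $J(T)$, a finite union of half-open rational cubes, such that $\pi(J(T))=p(\mathcal G(T))$ and $\mathrm{rk}_V(J(T))=\mathrm{rk}_V(\mathcal G(T))$ for every $V$ over every field.*

*Proof.* Let $J_L$ be the order-convex hull of the union of the cubes $\frac1LB_u$ whose closures meet $T$. It is a finite union of cubes of side $1/L$, and it contains a neighbourhood of $T$. A cube whose closure contains $z\in T$ contains a point $\le z$. Since $T$ is connected, $J_L$ is therefore an interval.

Any limit of points $x_L\in J_L$, as $L\to\infty$, lies between two points of $T$, and hence in $T$. So $J_L$ lies in any given neighbourhood of $T$ once $L$ is large.

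For each $z\in T$ choose an open cube $N_z$ around $z$, so small that the following holds. If $x\in N_z\cap B_q$, then $z\in\overline{B_q}$, and the unique component of $T\cap\overline{B_q}$ nearest to $x$ is the one containing $z$. Take $J(T)=J_L\subseteq\bigcup_zN_z$.

For $x\in J(T)$, let $\nu(x)$ be the vertex over $\pi(x)$ given by the nearest component. If $x\le y$ lie in one $N_z$, then $\nu(x)\to\nu(y)$ is an arrow. Every relation in $J(T)$ factors into such relations along a straight segment. So frames on $\mathcal G(T)$ pull back to $J(T)$.

Conversely, take a frame on $J(T)$ and a point $z\in T\cap\overline{B_q}$. The frame is constant on the part of $B_q$ near $z$. This value is locally constant in $z$, so it defines a value at each vertex of $\mathcal G(T)$. These values respect arrows, because for small $\tau>0$ the point $(1-\tau)z+\tau(q+\frac12\mathbf 1)$ lies in $J(T)\cap B_q$ and increases with $q$. ∎

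## 3. Proof of Theorem A

The plane $|x|=2$ in $\mathbb R^3$ is an antichain, so every simple polygonal arc in it thickens to an interval. We use such arcs to read off the monodromy of a local system.

### The group

The group $SL_2(k)$ contains a free group $F$ of rank two. In characteristic zero, use $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and its transpose. Otherwise $k$ contains some $\mathbb F_p[t]$. By ping-pong on degrees, the upper and lower unipotent groups with off-diagonal entries in $t\mathbb F_p[t]$ generate their free product, which contains such an $F$.

By Mihailova's theorem [Mi], there is a subgroup $G=\langle g_1,\dots,g_n\rangle$ of $F\times F$ whose membership problem is undecidable. In particular, $G$ is infinite.

Put $A=\mathrm{Mat}_2(k)\times\mathrm{Mat}_2(k)$ and $E=k\oplus A\oplus k$, so that $\dim E=10$. Let $G$ act on $E$ by $g(x,y,z)=(x,gy,z)$. For $h\in F\times F$ define
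$$\ell_h=k\cdot(1,h,0),\qquad \ell_\infty=k\cdot(0,1,1),\qquad \psi_h(x,y,z)=(z,yh^{-1},x).$$
These lines are pairwise distinct, and $g\ell_1=\ell_g$. The automorphism $\psi_h$ commutes with $G$ and maps $\ell_h$ to $\ell_\infty$.

### The modules

Assume first that $d=3$. Let
$$\Pi=\{x\in\mathbb R^3:|x|=2\},\qquad\Lambda=\{q\in\mathbb Z^3:|q|\in\{0,1\}\}.$$
The triangles $\Delta_q=\Pi\cap\overline{B_q}$, for $q\in\Lambda$, form the regular triangular tiling of $\Pi$. Two of them share a side exactly when their indices are adjacent. All other closed blocks meet $\Pi$ only at lattice points.

Choose a large triangle $D\subset\Pi$ made of tiles. Choose $n$ disjoint parallel *slits* $\sigma_1,\dots,\sigma_n$, where $\sigma_i$ is a straight segment along sides of tiles from $\partial D$ to an interior lattice point $o_i$. Choose two tiles $\Delta_a,\Delta_b\subset\operatorname{int}D$ with $|a|=|b|=0$, disjoint from each other and from the slits. Put $\Sigma=\operatorname{int}D\setminus\{o_1,\dots,o_n\}$.

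Define $W_q=E$ if $q\in\Lambda$ and $\Delta_q\subseteq D$, and $W_q=0$ otherwise. The map between adjacent tiles of $D$ is the identity, unless their common side lies on a slit $\sigma_i$. In that case it is $g_i^{\pm1}$, with the sign chosen so that crossing $\sigma_i$ from left to right acts by $g_i$. The set $\Lambda$ is order-convex and has no three-element chain, so $W$ is a $\mathbb Z^3$-module.

Composing these maps and their inverses assigns a *transport* in $G$ to each walk through the tiles of $D$. The transport of a path in $\Sigma$ depends only on its homotopy class relative to its endpoints.

For $*\in(F\times F)\cup\{\infty\}$, obtain $V^*\subseteq W$ by replacing $W_a$ with $\ell_1$ and $W_b$ with $\ell_*$. This is a submodule, because $a$ and $b$ are minimal in $\Lambda$. Put $M_*=\pi^*V^*$. These modules are finitely presented, and they have a common grid and a common Hilbert function. A presentation of $M_h$ over $\mathbb Q$ or $\mathbb F_p(t)$ is computable from $h$.

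### Every group element comes from a simple arc

Call a simple arc in $\Sigma$ *proper* if it runs from $\operatorname{int}\Delta_a$ to $\operatorname{int}\Delta_b$, meets $\Delta_a$ only in an initial segment, and meets $\Delta_b$ only in a final segment.

**Lemma 3.1.** *Every $g\in G$ is the transport of a proper polygonal arc that avoids lattice points and crosses the sides of tiles transversally.*

*Proof.* We use point pushing [Bi]. A proper arc avoiding the slits has transport $1$.

For each $i$, choose an annulus $S^1\times[0,1]\subset\Sigma\setminus\Delta_a$ that contains $\Delta_b$ in its interior, crosses $\sigma_i$ once, and meets no other slit. Rotate each circle $S^1\times\{u\}$ by an angle $\omega(u)$. Here $\omega$ is smooth, vanishes near $0$ and $1$, and equals $2\pi$ on all circles meeting $\Delta_b$.

Extended by the identity, this is a diffeomorphism of $\Sigma$ fixing $\Delta_a\cup\Delta_b$ pointwise. It therefore takes proper arcs to proper arcs. Scaling $\omega$ gives an isotopy from the identity that fixes the initial point of an arc and drags its final point once around the annulus. Thus the diffeomorphism and its inverse change a transport $g$ to $g_ig$ and $g_i^{-1}g$, in some order.

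Iterating gives every element of $G$. Finally, approximate by a polygonal arc in general position. ∎

### Comparing the ranks

**Proposition 3.2.** *We have $\mathrm{rk}_{M_h}=\mathrm{rk}_{M_\infty}$ if and only if $h\notin G$. Each interval distinguishes $M_h$ from $M_\infty$ for at most one $h$.*

*Proof.* Let $I$ be an interval. If $I$ misses $B_b$, the restrictions of $M_h$ and $M_\infty$ to $I$ are equal. If $I$ misses $B_a$, then $\psi_h$ is an isomorphism between them.

Suppose that $I$ meets both blocks. Fix a sequence of successively comparable points of $I$ leading from $B_a$ to $B_b$. If it leaves the support of $\pi^*W$, every $M_*$ has rank zero on $I$. Otherwise it gives a walk through the tiles, with some transport $g_I\in G$. A $1$-frame of $M_*$ on $I$ gives a nowhere zero section of $W$ along this walk, and so forces $g_I\ell_1=\ell_*$. Hence $\mathrm{rk}_{M_\infty}(I)=0$, and $\mathrm{rk}_{M_h}(I)=0$ unless $h=g_I$.

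This proves the second assertion, and it proves equality of the GRIs when $h\notin G$.

Now let $h\in G$, and let $\gamma$ be an arc from Lemma 3.1 with transport $h$. It is an antichain, so Lemma 2.1 applies. The shape $\mathcal G(\gamma)$ is the path of successive visits of $\gamma$ to tiles, with $a$ and $b$ occurring only at its ends.

Transporting $(1,1,0)$ along this path gives a section of $V^h$, since it ends at $(1,h,0)\in\ell_h$. The first coordinate of $E$ is a cosection that takes the value $1$ on this section. So $\mathrm{rk}_{M_h}(J(\gamma))\ge1$. But $J(\gamma)$ meets both $B_a$ and $B_b$, so $\mathrm{rk}_{M_\infty}(J(\gamma))=0$. ∎

Theorem A(1) follows from the choice of $G$. Part (2) follows because $G$ is infinite. For $d>3$, place $V^*$ in $\mathbb Z^3\times\{0\}$ and use the arc $\gamma\times\{(\frac12,\dots,\frac12)\}$. The proof is unchanged. ∎

In characteristic zero these modules come from finite filtered complexes. Take an integer presentation matrix, and attach a circle for each generator and a disc for each relation, at their grades. The module is $H_1$ of the result.

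## 4. A combinatorial model for intervals

An interval may have a thick part that is forced by the blocks it meets. We show that the rest can be replaced by a graph in a hypersurface.

### 4.1 Patterns

Call a nonempty set $S\subseteq Q$ *admissible* if, whenever $a,b\in S$ and $a+\mathbf 1\le b$, every lattice point $c$ with $a\le c\le b$ lies in $S$. The image $\pi(I)$ of an interval $I\subseteq[0,m)^d$ is admissible. Indeed, if $x\in I\cap B_a$ and $y\in I\cap B_b$, then $x\le x\vee c\le y$ and $x\vee c\in B_c$.

For admissible $S$, put $Z=\{v:\ v-\mathbf 1\in S,\ v\in S\}$. Then
$$a,b\in S,\quad u\in\mathbb Z^d,\quad a+\mathbf 1\le u\le b\quad\Longrightarrow\quad u\in Z.\tag{4.1}$$
Call $q\in S$ *rigid* if $q\in Z$ or $q+\mathbf 1\in Z$, and *free* otherwise.

A *pattern* on $S$ is a finite shape consisting of the following data.

- *Core vertices* $(v,q)$ over $q$, for all $v\in Z$ and $v-\mathbf 1\le q\le v$. There is an arrow $(v,q)\to(v',q')$ if $v=v'$ and $q\le q'$, or if $q=q'$ and $v\le v'$.
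- A nonempty set of *nodes* over each free $q$.
- A set of *edges*, which are arrows between nodes over adjacent points, with at most one for each pair of nodes.
- For each core vertex $(v,q)$ with $q$ free, one *link* $\kappa(v,q)\to(v,q)$, where $\kappa(v,q)$ is a node over $q$.

All core vertices over a rigid point are tied.

Let $I\subseteq[0,m)^d$ be an interval and $S=\pi(I)$. A *colouring* of $I$ partitions $I\cap B_q$, for each free $q$, into finitely many classes, with comparable points in the same class.

Choose $0<\delta<1$ such that $[v-\delta\mathbf 1,v]\subseteq I$ for all $v\in Z$. The box $R(v,q)=[v-\delta\mathbf 1,v]\cap B_q$ contains the point $x(v,q)=(1-\delta)v+\delta q$.

A colouring defines a graph $\mathcal G$ of the above form. Its nodes are the classes. Two classes in adjacent blocks are joined by an edge if they contain comparable points. The node $\kappa(v,q)$ is the class containing $R(v,q)$.

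**Lemma 4.1.** *The graph $\mathcal G$ is connected, so it is a pattern, and $\mathrm{rk}_V(\mathcal G)\le\mathrm{rk}_V(I)$. If $I$ has an $r$-frame that is constant on each class, then $\mathrm{rk}_V(\mathcal G)\ge r$.*

*Proof.* For $x\in I$, let $\nu(x)$ be its class if $\pi(x)$ is free, and a fixed core vertex over $\pi(x)$ otherwise. Comparable points in one block have the same image. Points of $R(v,q)$ have image tied to $(v,q)$.

Let $x\le y$ in $I$, with $\pi(x)=q$ and $\pi(y)=q'=q+e_i$. We claim that some arrow leads from a vertex tied to $\nu(x)$ to a vertex tied to $\nu(y)$. This is clear if $q$ and $q'$ are free. Otherwise, (4.1) gives $q'\in Z$ or $q+\mathbf 1\in Z$.

- Suppose $v=q'\in Z$. Then $q'$ is rigid, so $\nu(y)$ is tied to $(v,q')$. The point $x\vee x(v,q)$ lies in $B_q$ and between $x$ and $y$, hence in $I$. So $\nu(x)$ is tied to $(v,q)$.
- Suppose $v=q+\mathbf 1\in Z$. Then $q$ is rigid, so $\nu(x)$ is tied to $(v,q)$. For small $\delta'>0$, the point $y'=v-\delta'(\mathbf 1-e_i)$ lies in $R(v,q')$ and above $x$. Then $y\wedge y'\in I\cap B_{q'}$, so $\nu(y)$ is tied to $(v,q')$.

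In both cases the arrow $(v,q)\to(v,q')$ proves the claim.

By increasing one coordinate at a time, every relation in $I$ factors into relations within a block or between adjacent blocks. Hence frames pull back along $\nu$. Every vertex of $\mathcal G$ is tied to one in $\nu(I)$, so $\mathcal G$ is also connected.

For the last assertion, give each node the value of the frame on its class, and give $(v,q)$ the value at $x(v,q)$. This is a frame because $x(v,q)$ is monotone in both arguments. ∎

### 4.2 A hypersurface

Fix an admissible set $S$. Let $K$ be the union of the real boxes $[v,v']$ with $v\le v'$ in $Z$. It is order-convex. Let $O$ be the union of the following open *cells*: the interiors of the free blocks, and the open facets between adjacent free blocks.

Define a flow $\theta_t$ on $\mathbb R^d$ coordinatewise. It fixes the integers, and on $(j,j+1)$ it adds $t$ to $\log\frac{x-j}{j+1-x}$. The flow is continuous and preserves each cell. Each orbit in a cell is a chain running from the least corner of the cell to its greatest corner.

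**Lemma 4.2.** *There is a semialgebraic set $H\supseteq K$ with the following properties. For free $q$, write $H_q=H\cap\operatorname{int}B_q$.*

1. *A point of $H\cap O$ is comparable with no other point of $H$.*
2. *In each cell, $H$ is a smooth hypersurface meeting each orbit exactly once, transversally. Thus $H_q\cong\mathbb R^{d-1}$, and $H$ meets each facet in $O$ in a copy of $\mathbb R^{d-2}$.*
3. *The closure of $H_q$ contains $Z\cap\overline{B_q}$ and $H\cap O\cap\overline{B_q}$.*

*Proof.* Let $S^\downarrow$ be the down-set generated by $S$. On $\{0,\dots,m\}^d$ put
$$f(v)=\begin{cases}|v|-dm-1,&v\in S^\downarrow\setminus Z,\\ 0,&v\in Z,\\ |v|+1,&v\notin S^\downarrow.\end{cases}$$
By (4.1), $S^\downarrow\setminus Z$ is a down-set. So $f$ strictly increases along every grid edge that does not have both ends in $Z$. Extend $f$ multilinearly over each unit cube, and put $H=f^{-1}(0)$. The extension is order-preserving, and it vanishes on $K$ by (4.1).

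For free $q$, (4.1) gives $f(q)<0<f(q+\mathbf 1)$. The facet between free points $q<q'$ has least corner $q'$ and greatest corner $q+\mathbf 1$. So $f$ is negative at the least corner $u$ of each cell and positive at its greatest corner.

At a point of that cell, each one-sided partial derivative of $f$ is a convex combination of increments along grid edges. An edge incident to $u$ has positive weight, and its increment is positive because $u\notin Z$. So all these derivatives are positive. This proves (1) and (2).

Let $z$ be one of the points in (3). We have $f<0$ on the straight segment $(z,q]$ and $f>0$ on the straight segment $(z,q+\mathbf 1]$. For $z\in O$, this follows from the positive derivatives. For $z\in Z$, it follows by interpolation on the faces $[q,z]$ and $[z,q+\mathbf 1]$. Hence every ball around $z$ meets $\operatorname{int}B_q$ in a convex set on which $f$ takes both signs. This proves (3). ∎

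### 4.3 Drawings

A *drawing* of a pattern is specified as follows. First choose distinct points $z_e\in H\cap O$, one for each edge $e$, on the facet between its two blocks. The *terminals* of a node $c$ over $q$ are the points $z_e$ of its edges and the points $v$ with $\kappa(v,q)=c$. Then choose, for each node $c$, a compact semialgebraic tree $\Gamma_c$ that contains the terminals of $c$ as leaves and otherwise lies in $H_q$. Trees over the same $q$ must be disjoint.

An interval $J$ *realizes* a shape $\mathcal G$ if it is a finite union of half-open rational cubes, $\pi(J)=p(\mathcal G)$, and $\mathrm{rk}_V(J)=\mathrm{rk}_V(\mathcal G)$ for every $V$ over every field.

**Lemma 4.3.** *Let $d\ge3$.*

1. *A drawable pattern is realized by an interval. So is every simple path of nodes and edges in it.*
2. *If $d\ge4$, every pattern is drawable.*
3. *For every interval $I\subseteq[0,m)^d$, there is a drawable pattern $\mathcal G$ on $\pi(I)$ with $\mathrm{rk}_V(\mathcal G)\ge\mathrm{rk}_V(I)$ for all $V$.*

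*Proof.* (1) The set $T=K\cup\bigcup_c\Gamma_c$ is order-convex by Lemma 4.2(1). Its intersection with $\overline{B_q}$ consists of the trees over $q$ and the faces $[v,v']$ of $\overline{B_q}$ with $v\le v'$ in $Z$. The components of this intersection therefore correspond to the classes of tied vertices over $q$.

Two components over $q<q'$ meet exactly when they share a point $z_e$ or a point of $Z$. This happens exactly when an arrow joins the two classes. So $T$ is connected, and $\mathcal G(T)$ is the pattern with tied vertices identified. Apply Lemma 2.1.

For a simple path, concatenate arcs in its trees, stopping inside the first and last blocks. This gives an arc or a point in $H\cap O$ whose shape is the path. Apply Lemma 2.1 again.

(2) By Lemma 4.2(3) and the curve selection lemma [BCR, Theorem 2.5.5], each terminal of a node over $q$ is the end of a short semialgebraic arc otherwise lying in $H_q$. Call this arc a *leg*. We may take the legs over $q$ to be disjoint.

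A closed semialgebraic subset of dimension at most one does not disconnect $H_q$, since $\dim H_q\ge3$. We can therefore join the legs of each node in turn, avoiding everything that belongs to other nodes, and then pass to a subtree. For a node without terminals, use a single point.

(3) Choose a finite order-connected set $Y\subseteq I$ with $\pi(Y)=\pi(I)$. Let $X\subset\mathbb R$ consist of the integers and the coordinates of points of $Y$. Let $\eta>0$ be smaller than all gaps in $X$.

The union $I'$ of the open boxes $(a,b+\eta\mathbf 1)$, for $a\le b$ in $Y$, is an interval and is open in $\mathbb R^d$. Rounding coordinates down to $X$ maps $I'$ to $I$, preserving order and blocks. Hence $\pi(I')=\pi(I)$ and $\mathrm{rk}_V(I')\ge\mathrm{rk}_V(I)$.

Colour $I'$ by the finitely many order-components of the sets $I'\cap B_q$. Frames are constant on these classes. By Lemma 4.1, the resulting pattern $\mathcal G$ has $\mathrm{rk}_V(\mathcal G)=\mathrm{rk}_V(I')$. It remains to draw $\mathcal G$.

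For a class $c$ over $q$, the set $c\cap\operatorname{int}B_q$ is open and path-connected. To see the latter, join successively comparable points by straight segments, then shift by a small positive multiple of $\mathbf 1$. Project this set along the flow to a connected open set $P_c\subseteq H_q$. The sets $P_c$ are disjoint, because orbits are chains.

Each $v\in Z$ has a neighbourhood in $I'$. So the points of $H_q$ near a corner $v\in Z$ lie in $P_{\kappa(v,q)}$.

For an edge $e:c\to c'$, use openness to choose comparable points of $c$ and $c'$ in the interiors of their blocks. The segment between them crosses the common open facet at a point $z\in I'$. A small cube $N$ around $z$ has one half in $c$ and the other in $c'$. Choose $t$ so that $z_e=\theta_t(z)$ lies in $H$. In the neighbourhood $\theta_t(N)$ of $z_e$, the points of $H$ on the two sides of the facet lie in $P_c$ and $P_{c'}$. In particular, different edges give different points $z_e$.

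Thus all sufficiently short legs of $c$ lie in $P_c$, apart from their terminals. Join them inside $P_c$ and pass to a subtree. ∎

## 5. Proofs of Theorems B and C

### Proof of Theorem B

Put $N=|k|^{2n^2}$. A frame on an interval takes at most $N$ values in each block, and its level sets form a colouring. Lemma 4.1 therefore gives
$$\mathrm{rk}_V(I)=\max_{\mathcal G}\mathrm{rk}_V(\mathcal G),$$
where $\mathcal G$ runs over the patterns of colourings of $I$ with at most $N$ classes per block. This set of patterns does not depend on $V$.

Up to isomorphism, there are finitely many patterns in $Q$ with at most $N$ nodes over each point, and they can be listed. By Lemma 4.3(1) and (2), each is realized by an interval. Choosing one interval for each pattern gives $\mathcal F$ and the required formula.

In particular, two modules have the same GRI if and only if they have the same rank on every listed pattern. This is a finite computation. ∎

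### Proof of Theorem C

If the GPD exists, it is supported on unions of blocks by [CKM, Theorem 5]. Such an interval contains $I$ exactly when it contains $\hat I$, so (1) implies (2). Conversely, under (2), Möbius inversion over the finite poset of intervals of $Q$ gives a GPD. Clearly (2) implies (3). We construct $\mathcal T$ so that (3) implies (2).

Call a shape $\mathcal G$ *tight* for $V$ if its rank equals the rank of $V$ on the order-convex hull of $p(\mathcal G)$ in $\mathbb Z^d$. The first rank is always at least the second, since frames pull back. Condition (2) says that all intervals are tight.

**Walks.** A *walk* $w$ from $a$ to $b$ is a finite sequence of successively adjacent points of $Q$. We regard it as a shape whose underlying graph is a path. Its *support* is the set of points it visits. Let $R(w)\subseteq V_a\oplus V_b$ be the space of pairs of end values of sections. Concatenating walks composes these linear relations.

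Decomposing a zigzag module into interval modules gives two facts. First,
$$\mathrm{rk}_V(w)=\dim R(w)-\dim\big(R(w)\cap(V_a\oplus0)\big)-\dim\big(R(w)\cap(0\oplus V_b)\big).$$
In particular, the rank is zero exactly when $R(w)$ is a product of subspaces. Second, $(t,t')$ is the pair of end values of a cosection exactly when $t(x)=t'(y)$ for all $(x,y)\in R(w)$. Consequently, replacing an unbranched path in a shape by another with the same relation does not change the rank.

We define the *type* $\tau(w)$ by induction on the support, adapting the Green–Rees argument for free bands [GR]. The type of a one-point walk is that point. Otherwise, let $\alpha=\alpha_0e$ be the shortest prefix of $w$ with the same support as $w$, and let $\alpha'=e'\alpha_0'$ be the shortest such suffix. Here $e$ and $e'$ are single steps.

- If $\alpha$ and $\alpha'$ share no step, write $w=\alpha\beta\alpha'$ and put $\tau(w)=(\tau(\alpha_0),e,e',\tau(\alpha'_0))$.
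- Otherwise $w=\alpha_0ew'$, where $w'$ is a proper suffix of $\alpha'$. Put $\tau(w)=(\tau(\alpha_0),e,\tau(w'))$.

The walks $\alpha_0$, $\alpha'_0$ and $w'$ have smaller support than $w$. So there are finitely many types. The type determines the endpoints and the support.

**Lemma 5.1.** *If all proper subwalks of $w$ are tight and $\tau(w^*)=\tau(w)$, then $R(w^*)=R(w)$.*

*Proof.* Use induction on the support. One-point walks and the second case are immediate.

In the first case, induction shows that $\alpha$ and $\alpha'$ have the same relations as their counterparts in $w^*$. On the hull of the support, write $V=k^r\oplus V'$, where $r$ is the rank on that hull. The walks $\alpha$ and $\alpha'$ are tight and have full support, so $V'$ has rank zero on both. Their relations for $V'$ are therefore products $U_1\oplus U_2$ and $U_3\oplus U_4$.

Composing these with any linear relation in between gives $U_1\oplus U_4$. So $R(w)$ and $R(w^*)$ both equal the direct sum of $U_1\oplus U_4$ and the identity relation of $k^r$. ∎

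**Reduced patterns.** In a drawable pattern, mark all nodes $\kappa(v,q)$ and one node over each free point. Delete edges and unmarked nodes for as long as the pattern stays connected. Call the result *reduced*. It is a drawable pattern on the same $S$, and its rank is at least the original rank.

Its nodes and edges form a forest whose leaves are marked. At most $(2^d+1)m^d$ nodes are marked. Cutting at the marked nodes and at the nodes of degree at least three therefore leaves a number of paths bounded in terms of $d$ and $m$.

The *type* of a reduced pattern records $S$, the cut nodes and their blocks, the links, and the end nodes and type of each path. There are finitely many types up to isomorphism.

**The test set.** Let $\mathcal W$ be the set of walks arising from simple paths of nodes in drawable patterns. It is closed under taking subwalks. Choose one member of $\mathcal W$ of each type that occurs, and one reduced pattern of each type that occurs. Let $\mathcal T$ consist of intervals realizing them, as given by Lemma 4.3(1). This set depends only on $d$ and $m$.

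Suppose that $V$ satisfies (3). Then every $w\in\mathcal W$ is tight, by induction on its length. Indeed, by Lemma 5.1, $w$ has the same relation and support as the representative of its type, which is tight.

Applying Lemma 5.1 to each path, every reduced pattern now has the same rank as its representative. So every reduced pattern is tight.

Finally, let $I\subseteq[0,m)^d$ be an interval. Lemma 4.3(3), followed by reduction, gives a reduced pattern $\mathcal G$ on $\pi(I)$ with
$$\mathrm{rk}_V(\hat I)\le\mathrm{rk}_V(I)\le\mathrm{rk}_V(\mathcal G)=\mathrm{rk}_V(\hat I).$$
For an interval not contained in $[0,m)^d$, both ranks vanish. This proves (2). ∎

**Remark.** The analogue of [CKM, Theorem 5] for $\mathbb Z^d$-modules, left open there, is false for $d\ge3$. Take a grid module $V$ without a GPD. By Theorem C, some interval $I$ made of cubes $\frac1LB_u$ has $\mathrm{rk}_V(I)\ne\mathrm{rk}_V(\hat I)$. The $\mathbb Z^d$-module $x\mapsto V_{\lfloor x/L\rfloor}$ has finite support, so it has a GPD, and its minimal grid lies in $L\mathbb Z^d$. Its ranks on $LI\cap\mathbb Z^d$ and $L\hat I\cap\mathbb Z^d$ differ. So its GPD is not supported on unions of blocks of that grid.

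## 6. Proof of Theorem D

Like the examples in [KKL], our constructions place the essential data on an antichain.

Let $G$ be a finite graph with vertex set $X$ and with edges labelled by elements of $[m]=\{1,\dots,m\}$. Labels may repeat. For $A\subseteq[m]$, let $G_A$ be the spanning subgraph of edges with labels in $A$, and let $c(A)$ be its number of components. Put
$$\beta(A)=\sum_{B\supseteq A}(-1)^{|B\setminus A|}c(B),\qquad\text{so that}\qquad c(A)=\sum_{B\supseteq A}\beta(B).$$
When the labels are distinct and $A\ne[m]$, this is, up to sign, Crapo's beta invariant [Cr] of the contraction $G/A$.

### Two modules with diagram $\beta$

Let all vertices enter at $(0,0)$, and let the edges labelled $i$ enter at $(i,m+1-i)$. Let $M$ be $H_0$ of this bifiltration. Write $A(x)$ for the set of labels present at $x$, and put $A(I)=\bigcup_{x\in I}A(x)$.

On an interval $I\subseteq[0,\infty)^2$, the cosections of $M$ are the functions on $X$ that are constant on the components of $G_{A(I)}$. The sections given by the vertices separate these functions. So $\mathrm{rk}_M(I)=c(A(I))$.

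The sets $J_B=\{x\ge0:A(x)\subseteq B\}$ are distinct intervals, and $I\subseteq J_B$ exactly when $A(I)\subseteq B$. Hence
$$\mathrm{dgm}_M(J_B)=\beta(B),$$
and $\mathrm{dgm}_M$ vanishes on all other intervals.

Dually, for $x\ge0$ put
$$A'(x)=\{i:\ x_1<i,\ x_2<m+1-i\},\qquad M'_x=H^0(G_{A'(x)})\subseteq k^X.$$
Set $M'_x=0$ elsewhere, and use inclusions as structure maps. A presentation of $M'$ is computable in polynomial time by linear algebra on the grid $\{0,\dots,m\}^2$.

The sections of $M'$ on $I\subseteq[0,\infty)^2$ form $H^0(G_{A'(I)})$, and evaluations at the vertices separate them. So $\mathrm{rk}_{M'}(I)=c(A'(I))$. Therefore $\mathrm{dgm}_{M'}$ takes the values $\beta(B)$ on the distinct up-sets $J'_B=\{x\ge0:A'(x)\subseteq B\}$, and vanishes elsewhere.

Write $k_I$ for the interval module on $I$. The *spread-Euler characteristic* $\chi_N$ of a module $N$ is the alternating sum of a finite resolution of $N$ by sums of interval modules that stays exact under every $\mathrm{Hom}(k_J,-)$ [BDHS]. Here all interval modules are finitely presented. It is the unique finitely supported solution of
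$$\dim\mathrm{Hom}(k_J,N)=\sum_I\chi_N(I)\dim\mathrm{Hom}(k_J,k_I)\quad\text{for all }J.\tag{6.1}$$
Uniqueness holds because, on each finite grid, the matrix in (6.1) is the Cartan matrix of an algebra of finite global dimension [AENY], and so is invertible.

If $N$ is a submodule of a constant module, then $\dim\mathrm{Hom}(k_J,N)$ equals $\mathrm{rk}_N(J)$ when $J$ is an up-set, and is zero otherwise. This applies to $M'$ and to each $k_{J'_B}$. So $\mathrm{dgm}_{M'}$ solves (6.1), and
$$\chi_{M'}=\mathrm{dgm}_{M'}.$$

### Part (1)

Counting the independent sets of a graph $Y$ is #P-hard [PB]. Let $Y$ have $n$ vertices. Form $Y'$ by attaching to each vertex a triangle with two new vertices.

In the signed sum $\sum(-1)^{|B|}$ over the independent sets $B$ of $Y'$, fix the part of $B$ in $Y$. A triangle contributes the factor $-1$ if its old vertex is chosen, and $1-1-1=-1$ if it is not. So the signed sum is $(-1)^n$ times the number of independent sets of $Y$.

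Use the vertices of $Y'$ and one further symbol $*$ as labels. Let $G$ have vertices $s,t$, an edge $st$ labelled $*$, and, for each edge $uv$ of $Y'$, a path of length two from $s$ to $t$ labelled $u,v$.

If $*\notin B$, then $c(B)-c(B\cup\{*\})$ is $1$ when $B$ is independent and $0$ otherwise. So $\beta(\emptyset)$ is the signed sum above. It equals both $\mathrm{dgm}_M(J_\emptyset)$ and $\chi_{M'}(J'_\emptyset)$.

### Part (2)

Let $G$ be the $n$-cycle with distinct labels. Then $c(B)=n-|B|$, except that $c([n])=1$. Hence $\beta(A)=(-1)^{n-|A|}$, except that $\beta(A)=0$ when $|A|=n-1$. This gives $2^n-n$ nonzero values.

It remains to present $M'$. Taking differences across the edges identifies $M'$ with the direct sum of a free module of rank one and the module
$$M''_x=\Big\{w\in k^n:\ \textstyle\sum_iw_i=0,\ \ w_i=0\text{ for }i\in A'(x)\Big\}\qquad(x\ge0).$$
The module $M''$ is generated by the following $2n-1$ elements:

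- $u_i=e_1-e_i$ at $(i,0)$, for $2\le i\le n$;
- $u'_i=e_i-e_n$ at $(0,n+1-i)$, for $1\le i<n$;
- $z=e_1-e_n$ at $(1,1)$.

With $u_1=u'_n=0$, they satisfy the $n$ independent relations $z=u_i+u'_i$ at $(i,n+1-i)$.

These relations suffice. At an integer grade $(a,b)$ with $1\le a,b\le n$, there are $a+b-1$ generators and $\max(a+b-n,0)$ relations, while $M''$ has dimension $\min(a+b,n)-1$. On the axes, the generators are independent.

### Part (3)

Let $\Phi$ be a CNF formula, and use its literals as labels. Build two disjoint graphs, with terminals $s_1,t_1$ and $s_2,t_2$.

- The first has, for each variable $y$, a path from $s_1$ to $t_1$ labelled $y,\neg y$.
- The second has the same paths from $s_2$ to $t_2$. In parallel with them it has a series of stages, one per clause. Each stage consists of parallel edges labelled by the literals of that clause.

Subdivide the edges to make the graphs simple, and let $G$ be their union.

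In $G_A$, the pair $s_1,t_1$ is connected exactly when $A$ contains complementary literals. The pair $s_2,t_2$ is connected exactly when $A$ contains complementary literals or meets every clause. These two conditions agree for all $A$ if and only if $\Phi$ is unsatisfiable.

For $j=1,2$, define $M_j$ like $M$, except that $s_j$ and $t_j$ enter at $(-1,-1)$. The two modules agree on $[0,\infty)^2$ and vanish outside $[-1,\infty)^2$. It remains to consider intervals $I\subseteq[-1,\infty)^2$ that contain a point $x\not\ge0$.

The set $I\cap[0,\infty)^2$ is empty or connected, since two points of a planar interval can be joined within the interval inside their bounding rectangle [CKM, §3.4]. At $x$, the module $M_j$ has the basis $s_j,t_j$, and both vectors extend to sections. The cosections at $x$ are exactly the restrictions of functions that are constant on the components of $G_{A(I)}$. Thus $\mathrm{rk}_{M_j}(I)$ is $1$ if $s_j$ and $t_j$ are connected in $G_{A(I)}$, and $2$ otherwise.

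Every $A$ occurs as $A(I)$, for $I=\{x\ge(-1,-1):A(x)\subseteq A\}$. Hence $\mathrm{rk}_{M_1}=\mathrm{rk}_{M_2}$ if and only if $\Phi$ is unsatisfiable.

For membership in coNP, [CKM] shows that two unequal two-parameter GRIs differ on an interval of the common finite grid. Such an interval has polynomial size. Over a finite field or $\mathbb Q$, the two ranks on it are computed in polynomial time by linear algebra. ∎

## References

[AENY] H. Asashiba, E. G. Escolar, K. Nakashima, M. Yoshiwaki, *Approximation by interval-decomposables and interval resolutions of persistence modules*, J. Pure Appl. Algebra 227 (2023).

[BBS] U. Bauer, T. Brüstle, L. Scoccola, *An algebraic introduction to persistence*, arXiv:2604.07022.

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BDHS] B. Blanchette, J. Desrochers, E. J. Hanson, L. Scoccola, *Stabilization of the spread-global dimension*, arXiv:2506.01828.

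[Bi] J. Birman, *Mapping class groups and their relationship to braid groups*, Comm. Pure Appl. Math. 22 (1969).

[CKM] N. Clause, W. Kim, F. Mémoli, *Möbius invertibility of rank invariants*, arXiv:2611.20463.

[Cr] H. Crapo, *A higher invariant for matroids*, J. Combin. Theory 2 (1967).

[DKM] T. K. Dey, W. Kim, F. Mémoli, *Computing generalized rank invariant for 2-parameter persistence modules via zigzag persistence and its applications*, arXiv:2111.15058.

[DL] T. K. Dey, M. Lesnick, *Limit computation over posets via minimal initial functors*, arXiv:2601.00209.

[GR] J. A. Green, D. Rees, *On semi-groups in which $x^r=x$*, Proc. Cambridge Philos. Soc. 48 (1952).

[Ki] R. Kinser, *The rank of a quiver representation*, J. Algebra 320 (2008).

[KKL] D. Kim, W. Kim, W. Lee, *Super-polynomial growth of the generalized persistence diagram*, SoCG 2025, arXiv:2412.04889.

[KM] W. Kim, F. Mémoli, *Generalized persistence diagrams for persistence modules over posets*, J. Appl. Comput. Topol. 5 (2021).

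[Mi] K. A. Mihailova, *The occurrence problem for direct products of groups*, Dokl. Akad. Nauk SSSR 119 (1958).

[PB] J. S. Provan, M. O. Ball, *The complexity of counting cuts and of computing the probability that a graph is connected*, SIAM J. Comput. 12 (1983).
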